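\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Two-orbit Polytopes and Hypertopes from triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypertope over a type set $I$ is of class $2_J$ if its automorphism group has two orbits on chambers, and $J$ is the set of types whose adjacencies stay within an orbit. Piedade and Tranchida proved that every class $2_J$ occurs over every connected diagram with at least three vertices and all edges labelled $\infty$. Their proof relies on Dehn filling in acylindrically hyperbolic groups. We give an elementary and self-contained proof, based on one explicit product of commutators and a short computation with triangular matrices over $\FF_2$. The same computation yields finite two-orbit polytopes and hypertopes of every class, in every rank at least three.
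\end{abstract}

\maketitle

\section{Introduction}

Hypertopes are thin, residually-connected chamber systems, and abstract polytopes are the hypertopes with a linear diagram \cite{BC,ARP}. After the regular ones, the most symmetric hypertopes are those with two orbits of chambers. Over a type set $I$, these fall into classes $2_J$ with $J\subsetneq I$, where $J$ consists of the types $i$ for which $i$-adjacent chambers share an orbit. The class $2_\varnothing$ is that of chiral hypertopes. We refer to \cite{HS} for the general theory of two-orbit polytopes.

Whether every class occurs is one of the questions collected in \cite{PellicerBook}. Pellicer \cite{Pellicer} constructed chiral polytopes of every rank at least three. Pellicer, Poto\v{c}nik and Toledo \cite{PPT} realised every class by maniplexes, which need not be residually-connected, and Moch\'an \cite{Mochan} showed that their construction can be made to give polytopes when $|I\setminus J|=2$. Piedade and Tranchida \cite{PT} then obtained infinite examples of every class, as stated in Theorem~\ref{thm:main} below. Our purpose is to give a simpler proof of their theorem.

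We keep their overall plan. The hypertope is a quotient $\CC(W)/H$ of the chamber system of a right-angled Coxeter group $W$. The subgroup $H$ is taken inside the Brunnian subgroup $\Br(W)$, whose elements vanish as soon as one generator is deleted, and its normalizer has to be a prescribed subgroup $C_J$ of index two. The difficulty is to find $H$. In \cite[Section~5]{PT} this is done with results of Minasyan--Osin, Osin, Paris and Hull, followed by the Dehn filling theorem of \cite{DGO}.

Here we write down an element $x\in\Br(W)$ and let $H$ be generated by its conjugates under $C_J$. A sum of matrix entries then separates these from the other conjugates of $x$. We also replace the coset calculations of \cite[Sections~3 and~4]{PT} by a direct argument with retractions. No result from the literature is needed in either step.

\begin{thmalpha}[Piedade--Tranchida]\label{thm:main}
Let $\GG$ be a connected graph on a finite set $I$ with $|I|\geq3$, and let $J\subsetneq I$. Then some hypertope of class $2_J$ has as its diagram the graph $\GG$ with all edges labelled $\infty$. In particular, polytopes of every class $2_J$ exist in every rank at least three.
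\end{thmalpha}

\begin{proof}
Let $W$ be the right-angled Coxeter group of $\GG$. Theorem~\ref{thm:normalizer} provides $H\leq\Br(W)$ with $N_W(H)=C_J$. The chamber system $\CC(W)/H$ is a hypertope with the required diagram by Proposition~\ref{prop:hypertope}, and it is of class $2_J$ by Lemma~\ref{lem:orbits}. When $\GG$ is a path, it is a polytope.
\end{proof}

The existence of finite polytopes of every class is left open in \cite{PT}. As our matrices generate finite groups, the proof answers this question as well.

\begin{thmalpha}\label{thm:finite}
For $\GG$ and $J$ as above, there is a finite hypertope of class $2_J$ whose automorphism group is a $2$-group and whose diagram is $\GG$, with each edge labelled by a power of two that is at least $4$. In particular, finite polytopes of every class $2_J$ exist in every rank at least three.
\end{thmalpha}

Several ingredients come from earlier work. Besides the plan above, we take from \cite{PT} the use of a normal closure in $C_J$, and of nested commutators along a walk to produce Brunnian elements. The substitution $r_i\mapsto1+X_i$ goes back to Magnus \cite{Magnus}; see \cite[Section~3]{VR} for right-angled Coxeter groups. The entries of our matrices are the classical subword counts of \cite[Chapter~6]{Lothaire}, taken modulo two. Finally, the term \emph{retractable} is that of Auinger, Bitterlich and Otto, who observe that deleting generators controls the intersections of two or three cosets \cite[Remark~3.6]{ABO}.

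\subsection{Structure of the Paper}
Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:quotients} reduces Theorem~\ref{thm:main} to finding the subgroup $H$, and Section~\ref{sec:subgroup} constructs it. Section~\ref{sec:finite}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:finite}.

\section{Background}\label{sec:background}

Throughout, $\GG$ is a connected simple graph on $I=\{1,\ldots,n\}$, with $n\geq3$. We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Longer commutators are nested to the left, so that $[g_1,\ldots,g_k]=[[g_1,\ldots,g_{k-1}],g_k]$.

\subsection{Chamber systems and hypertopes}
Our definitions are those of \cite[Chapter~3]{BC} and \cite{PT}. A \emph{chamber system} over $I$ is a non-empty set of \emph{chambers} with an equivalence relation, called \emph{$i$-adjacency}, for each $i\in I$. Automorphisms are required to preserve each of these relations. The system is \emph{thin} if all equivalence classes have two elements. For $K\subseteq I$, a \emph{$K$-cell}, or \emph{cell of type $K$}, is a class of the equivalence relation generated by the $k$-adjacencies with $k\in K$.

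The system is \emph{residually-connected} if the following holds for all $K\subseteq I$: whenever $(Z_k)_{k\in K}$ are pairwise intersecting cells, with $Z_k$ of type $I\setminus\{k\}$, their intersection is an $(I\setminus K)$-cell. For $K=\varnothing$, this asks that all chambers form a single $I$-cell. A \emph{hypertope} is a thin, residually-connected chamber system.

Suppose that, for all $i\neq j$, every $\{i,j\}$-cell of a hypertope is a cycle of length $2m_{ij}$, read as a two-way infinite path if $m_{ij}=\infty$. Its \emph{diagram} is then the graph on $I$ with an edge labelled $m_{ij}$ whenever $m_{ij}>2$. For $J\subsetneq I$, a hypertope is of \emph{class $2_J$} if its automorphism group has two orbits on chambers, and distinct $i$-adjacent chambers share an orbit exactly when $i\in J$.

\subsection{Coset chamber systems}
Let $G$ be a group generated by involutions $(r_i)_{i\in I}$, and put $G_K=\langle r_k\mid k\in K\rangle$. For $H\leq G$, the chambers of $\CC(G)/H$ are the right cosets $Hg$, and a chamber $z$ is $i$-adjacent to itself and to $zr_i$. The $K$-cell of $z$ is therefore $zG_K$. Right multiplication by $G$ is transitive on chambers, and the stabilizer of $Hg$ is $H^g$.

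We call $G$ \emph{retractable} if, for each $K\subseteq I$, it has an endomorphism $\pi_K$ that fixes $r_k$ for $k\in K$ and sends the other generators to $1$. Its \emph{Brunnian subgroup} is then the normal subgroup
\[
\Br(G)=\bigcap_{K\subsetneq I}\ker\pi_K .
\]

\subsection{Right-angled Coxeter groups}
The right-angled Coxeter group of $\GG$ is
\[
W=\langle r_i\ (i\in I)\mid r_i^2=1,\ \ r_ir_j=r_jr_i\text{ if $i,j$ are not adjacent in }\GG\rangle .
\]
The presentation shows that the maps $\pi_K$ exist, as do homomorphisms $\eps_i\colon W\to\FF_2$ with $\eps_i(r_j)=\delta_{ij}$. Hence the $r_i$ are distinct involutions and $W$ is retractable. For $i\neq j$, the product $r_ir_j$ has order $2$ if $i,j$ are not adjacent. Otherwise it has infinite order, since killing the other generators maps $W$ onto the infinite dihedral group. For $J\subsetneq I$, we set
\[
\chi_J=\sum_{i\in I\setminus J}\eps_i,\qquad C_J=\ker\chi_J .
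\]

\section{Quotients by subgroups of the Brunnian subgroup}\label{sec:quotients}

In this section $G$ is retractable and $H\leq\Br(G)$. For $G=W$, the next statement is the conclusion of \cite[Section~4]{PT}. We prove it by retracting the whole quotient onto a cell.

\begin{prop}\label{prop:hypertope}
The chamber system $\CC(G)/H$ is a hypertope, and $m_{ij}$ is the order of $r_ir_j$ in $G$.
\end{prop}

\begin{proof}
Let $Z=zG_K$ be a cell of type $K\subsetneq I$. The stabilizer of $z$ is a conjugate of $H$, so it lies in $\Br(G)\leq\ker\pi_K$. Thus, for $g,h\in G$,
\begin{equation}\label{eq:welldefined}
zg=zh\quad\Longrightarrow\quad\pi_K(g)=\pi_K(h).
\end{equation}
In particular $g\mapsto zg$ is injective on $G_K$, and identifies $Z$ with the Cayley graph of $G_K$. As $n\geq3$, this applies when $|K|=1$ and when $|K|=2$, which gives thinness and the values $m_{ij}$.

By \eqref{eq:welldefined}, the rule $\theta(zg)=z\pi_K(g)$ defines a map from the set of all chambers to $Z$. It fixes $Z$ pointwise, and $\theta(yg)=\theta(y)\pi_K(g)$ for every chamber $y$. If an $L$-cell $Y$ contains a chamber $y$ of $Z$, then
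\[
Y\cap Z\subseteq\theta(Y)=\theta(yG_L)=yG_{K\cap L}\subseteq Y\cap Z .
\]
So $Y\cap Z$ equals $\theta(Y)$ and is a $(K\cap L)$-cell.

We now show by induction on $l\geq1$ that pairwise intersecting cells $Z_1,\ldots,Z_l$ of types $K_1,\ldots,K_l\subsetneq I$ meet in a cell of type $K_1\cap\cdots\cap K_l$. The case $l=1$ is trivial. For $l>1$, take $\theta$ as above with $Z=Z_l$. For $k<l$, the set $Z_k\cap Z_l=\theta(Z_k)$ is a cell of type $K_k\cap K_l$. These $l-1$ cells intersect pairwise, being images of sets that do, and the induction hypothesis applies to them. Since all chambers form one $I$-cell, residual-connectedness follows.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $J\subsetneq I$, and let $\chi\colon G\to\FF_2$ be a homomorphism with $\chi(r_i)=0$ exactly for $i\in J$. If $N_G(H)=\ker\chi$, then $\CC(G)/H$ is of class $2_J$.
\end{lemma}

\begin{proof}
By thinness, the automorphisms are the permutations of chambers that commute with right multiplication by $G$. Such a permutation preserves stabilizers. Conversely, if $y$ and $z$ have the same stabilizer, then $yg\mapsto zg$ is an automorphism. Hence $Hg$ and $Hh$ share an orbit if and only if $H^g=H^h$, that is, if and only if $\chi(g)=\chi(h)$. There are thus two orbits, and $Hg$ and $Hgr_i$ share one exactly when $i\in J$.
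\end{proof}

\section{Finding an explicit subgroup}\label{sec:subgroup}

This section proves the remaining step of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:normalizer}
There is an element $x\in\Br(W)$ such that, for every $J\subsetneq I$, the subgroup $H=\langle x^g\mid g\in C_J\rangle$ of $\Br(W)$ satisfies $N_W(H)=C_J$.
\end{thm}

The idea is to make the conjugate $x^g$ remember each parity $\eps_i(g)$. For every $i$ we build a representation $\rho_i$ and a commutator $x_i$ such that $\eps_i(g)$ is the top right entry of $\rho_i(x_i^g)$. We arrange that $\rho_i$ kills $x_j$ for $j\neq i$, so that the product of the $x_i$ serves all $i$ at once.

\subsection{The representation of a walk}
A \emph{walk} is a word $p=p_1\cdots p_m$ over $I$ in which consecutive letters are adjacent in $\GG$. Its length is $|p|=m$, and a \emph{factor} of $p$ is a block of consecutive letters. We work with matrices over $\FF_2$ whose rows and columns are indexed by $0,\ldots,m$, and write $E_{k,l}$ for the matrix units. For $i\in I$, put
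\[
X_i=\sum_{k\,:\,p_k=i}E_{k-1,k}.
\]
For a word $u=u_1\cdots u_l$, the product $X_u=X_{u_1}\cdots X_{u_l}$ lists the occurrences of $u$ as a factor of $p$:
\begin{equation}\label{eq:factor}
X_u=\sum_{k\,:\,p_{k+1}\cdots p_{k+l}=u}E_{k,k+l}.
\end{equation}
In particular $X_iX_j=0$ when $i$ and $j$ are equal or not adjacent. Therefore $\rho(r_i)=1+X_i$ defines a homomorphism $\rho$ from $W$ to the group of upper unitriangular matrices. We call it the \emph{representation of $p$}.

We need two rules of computation. First, let $i\neq j$ and let $s$ be a power of two. In characteristic two we have $\rho(r_ir_j)^{2s}=1+(X_i+X_j+X_iX_j)^{2s}$. Expanding, and using $X_i^2=X_j^2=0$, gives
\begin{equation}\label{eq:power}
\rho(r_ir_j)^{2s}=1+X_{(ij)^s}+X_{(ji)^s}+R,
\end{equation}
where $R$ is a sum of terms $X_u$ with $u$ a word in $i,j$ of length greater than $2s$. Second, if $M$ is upper unitriangular and $k\geq1$, then $M^{-1}E_{0,k}=E_{0,k}$ and $E_{0,k}^2=0$. Hence
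\begin{equation}\label{eq:row}
(1+E_{0,k})^M=1+E_{0,k}M,\qquad [1+E_{0,k},M]=1+E_{0,k}(M-1).
\end{equation}

\subsection{The Brunnian element}
Since $\GG$ is connected and $n\geq3$, some vertex $b$ has two distinct neighbours $a$ and $c$. For each $i\in I$, choose a walk $v_i$ that starts at $a$, traverses every edge of $\GG$, and ends at a neighbour of $i$. Then choose powers of two
\[
s_1<s_2<\cdots<s_n\qquad\text{and}\qquad t_1>t_2>\cdots>t_n,
\]
all greater than $\max_i|v_i|$. Let $\rho_i$ be the representation of the walk
\[
w_i=(ab)^{s_i}\,(cb)^{t_i}\,v_i\,i ,
\]
and let $m_i=|w_i|$. Writing $v_i=j_1\cdots j_l$, define
\[
\alpha_i=(r_ar_b)^{2s_i},\qquad\beta_i=(r_cr_b)^{2t_i},\qquad
x_i=[\alpha_i,\beta_i,r_{j_1},\ldots,r_{j_l}],
\]
and put $x=x_1\cdots x_n$. Every generator of $W$ is an entry of the commutator $x_i$, and a commutator with a trivial entry is trivial. So $\pi_K(x_i)=1$ for all $K\subsetneq I$, and $x\in\Br(W)$.

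\begin{lemma}\label{lem:key}
For all $i\in I$ and $g\in W$,
\[
\rho_i(x^g)=1+E_{0,m_i-1}+\eps_i(g)E_{0,m_i}.
\]
\end{lemma}

\begin{proof}
Fix $i$, and write $s=s_i$, $t=t_i$ and $m=m_i$.

A factor of $w_i$ in the letters $a,b$ lies in the prefix $(ab)^s$, or is a single $b$, or lies in the suffix $b\,v_i\,i$, which is shorter than $2s$. So the prefix is the only such factor of length at least $2s$. By \eqref{eq:factor} and \eqref{eq:power},
\begin{equation}\label{eq:alpha}
\rho_i(\alpha_i)=1+E_{0,2s},\qquad\rho_i(\alpha_j)=1\quad\text{for }j>i.
\end{equation}
As $v_i$ starts with $a$, a factor in the letters $b,c$ is a single $b$, or lies in $b(cb)^t$, or lies in $v_i\,i$. It thus has length less than $4t$. Moreover, the longest one starting at position $2s+1$ is $(cb)^t$. The same two formulas give
\begin{equation}\label{eq:beta}
E_{0,2s}\bigl(\rho_i(\beta_i)-1\bigr)=E_{0,2s+2t},\qquad\rho_i(\beta_j)=1\quad\text{for }j<i.
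\end{equation}

For $j\neq i$, one of $\alpha_j,\beta_j$ is killed by $\rho_i$, and hence so is $x_j$. Thus $\rho_i(x)=\rho_i(x_i)$. By \eqref{eq:row}, \eqref{eq:alpha} and \eqref{eq:beta},
\[
\rho_i([\alpha_i,\beta_i])=1+E_{0,2s+2t}.
\]
If $k\geq1$ and $j$ is the letter of $w_i$ at position $k+1$, then \eqref{eq:row} also gives
\[
[1+E_{0,k},\rho_i(r_j)]=1+E_{0,k}X_j=1+E_{0,k+1}.
\]
The letters of $v_i$ occupy the positions $2s+2t+1,\ldots,m-1$. Applying the last identity to each of them in turn, we obtain $\rho_i(x)=1+E_{0,m-1}$.

Finally, the $(m-1,m)$ entry is additive on unitriangular matrices. On $\rho_i(r_j)$ it equals $\delta_{ij}$, because $w_i$ ends with $i$. On $\rho_i(g)$ it therefore equals $\eps_i(g)$, and \eqref{eq:row} yields
\[
\rho_i(x^g)=1+E_{0,m-1}\,\rho_i(g)=1+E_{0,m-1}+\eps_i(g)E_{0,m}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normalizer}]
The upper unitriangular matrices that agree with the identity outside row $0$ form a group, on which the top right entry is additive. By Lemma~\ref{lem:key}, each $\rho_i$ maps the normal closure of $x$ in $W$ into such a group. Hence
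\[
f(h)=\sum_{i\in I\setminus J}\rho_i(h)_{0,m_i}
\]
is a homomorphism from this normal closure to $\FF_2$, and $f(x^g)=\chi_J(g)$ for all $g\in W$. In particular $H\leq\ker f$.

By its definition, $H$ is normalized by $C_J$. If $g\notin C_J$, then $f(x^g)=1$, so $x^g\notin H$ although $x\in H$. Thus $N_W(H)=C_J$.
\end{proof}

\section{Finite two-orbit hypertopes}\label{sec:finite}

To obtain finite examples, we replace $W$ by a finite retractable quotient on which the $\rho_i$ are still defined.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let
\[
N=\bigcap_{i\in I}\ \bigcap_{K\subseteq I}\ker(\rho_i\circ\pi_K),\qquad G=W/N .
\]
The group $G$ embeds in a finite product of unitriangular groups over $\FF_2$, so it is a finite $2$-group. Taking $K=I$ shows that each $\rho_i$ descends to $G$. So does $\eps_i$, which is an entry of $\rho_i$, and hence so does $\chi_J$. In particular the $r_i$ remain distinct involutions in $G$. Since $\pi_K\circ\pi_L=\pi_{K\cap L}$, every $\pi_L$ maps $N$ into itself. Thus $G$ is retractable, and the image of $x$ lies in $\Br(G)$.

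Let $H\leq\Br(G)$ be the image of the subgroup in Theorem~\ref{thm:normalizer}. The proof of that theorem uses only the formula of Lemma~\ref{lem:key}, which still holds in $G$. Hence $N_G(H)=\ker\chi_J$. By Proposition~\ref{prop:hypertope} and Lemma~\ref{lem:orbits}, $\CC(G)/H$ is a finite hypertope of class $2_J$. Its automorphism group commutes with the transitive action of $G$, so it acts freely on the $[G:H]$ chambers and is a $2$-group.

It remains to find the diagram. If $j\neq k$ are not adjacent in $\GG$, then $r_jr_k$ has order $2$ in $G$. If they are adjacent, then $jk$ or $kj$ is a factor of $w_1$, so $X_jX_k\neq X_kX_j$ in the representation $\rho_1$, by \eqref{eq:factor}. Then $r_j$ and $r_k$ do not commute in $G$, and the order of $r_jr_k$ is a power of two that is at least $4$.
\end{proof}

\section*{Disclosure of use of AI tools}
The proofs and the text of this paper were produced by an AI model.

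\begin{thebibliography}{99}

\bibitem{BC}
F.~Buekenhout and A.~M. Cohen, \emph{Diagram Geometry: Related to Classical Groups and Buildings}. Springer, 2013.

\bibitem{ARP}
P.~McMullen and E.~Schulte, \emph{Abstract Regular Polytopes}. Cambridge University Press, 2002.

\bibitem{HS}
I.~Hubard and E.~Schulte, ``Two-orbit polytopes,'' arXiv:2604.00185, 2026.

\bibitem{PellicerBook}
D.~Pellicer, \emph{Abstract Chiral Polytopes}. Cambridge University Press, 2025.

\bibitem{Pellicer}
D.~Pellicer, ``A construction of higher rank chiral polytopes,'' \emph{Discrete Math.}, vol.~310, 2010.

\bibitem{PPT}
D.~Pellicer, P.~Poto\v{c}nik, and M.~Toledo, ``An existence result on two-orbit maniplexes,'' \emph{J. Combin. Theory Ser. A}, vol.~166, 2019. arXiv:1812.04148.

\bibitem{Mochan}
E.~Moch\'an, ``Polytopality of 2-orbit maniplexes,'' arXiv:2309.15791, 2023.

\bibitem{PT}
C.~A. Piedade and P.~Tranchida, ``Two-orbit right-angled polytopes and hypertopes,'' arXiv:2610.13817, 2026.

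\bibitem{DGO}
F.~Dahmani, V.~Guirardel, and D.~Osin, ``Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces,'' \emph{Mem. Amer. Math. Soc.}, vol.~245, no.~1156, 2017.

\bibitem{Magnus}
W.~Magnus, ``Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring,'' \emph{Math. Ann.}, vol.~111, 1935.

\bibitem{VR}
Y.~Veryovkin and T.~Rahmatullaev, ``On consecutive factors of the lower central series of right-angled Coxeter groups,'' arXiv:2504.10736, 2025.

\bibitem{Lothaire}
M.~Lothaire, \emph{Combinatorics on Words}. Addison-Wesley, 1983.

\bibitem{ABO}
K.~Auinger, J.~Bitterlich, and M.~Otto, ``Finite approximation of free groups I: the $F$-inverse cover problem,'' arXiv:2208.03273, 2022.

\end{thebibliography}

\end{document}
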